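\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cW}{{\cal W}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}

\title{String Theory on Lorentzian $AdS_3$\\ beyond Minisuperspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine two and three point functions of the $SL(2,\br)$ WZNW model at finite level $k$, working directly with the Lorentzian target space. Symmetry leaves four unknown functions in the three point function of continuous representations. They have been fixed either by overlaps of wave functions at $k=\infty$, or by assuming an analytic continuation from the Euclidean model. We show that the bootstrap with degenerate fields fixes all of them. The main tool is a four point function with one unit of spectral flow, which obeys a differential system of rank four with irreducible monodromy. For irrational $k>2$ the solution is unique up to normalization. It equals the minisuperspace overlap times an explicit function of the spins, and it forces non-zero amplitudes violating the spectral flow. The analytic continuation conjecture for three point functions therefore follows from the bootstrap conditions.
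\end{abstract}

\newpage

\section{Introduction}

Strings on $AdS_3$ with NSNS-flux give an example of the AdS/CFT correspondence which can be studied at finite curvature. For the Euclidean target space the worldsheet theory is the $SL(2,\bc)/SU(2)$ Wess-Zumino-Novikov-Witten (WZNW) model, whose three point function was obtained by the bootstrap method \cite{TeschnerH}. For the Lorentzian target space it is the WZNW model on the universal cover of $SL(2,\br)$. The spectrum of this model is known \cite{MO1}, but its correlation functions are usually defined by continuing the Euclidean ones \cite{MO3,Satoh,BN}.

A direct treatment meets a problem with no Euclidean counterpart. Three continuous representations of $SL(2,\br)$ have two invariant couplings. The left and right movers together thus leave four unknown functions in the three point function, instead of one. In the minisuperspace limit $k\to\infty$, Hikida \cite{Hikida} fixed them for fields of definite parity by computing overlaps of wave functions (see also \cite{ST}). He suggested that the bootstrap might fix them in the full theory. Ribault \cite{RibaultMini} extended the overlaps to all representations of the universal cover, still at $k=\infty$.

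At finite $k$, an early bootstrap analysis was given by Teschner \cite{TeschnerSL}. It uses integer $J^3_0$ eigenvalues, a single invariant coupling and no spectral flow, so the four functions do not appear in its ansatz. More recently, correlators with arbitrary spectral flow have been reduced to unflowed ones \cite{DE,BIK,IKT,MS}, and the latter are again taken from the Euclidean model. The related structure constants of ${\cal N}=2$ Liouville theory were also obtained from that model \cite{Tu}. To our knowledge, it has not been shown that the consistency of the Lorentzian theory determines the four functions. See \cite{RibaultReview} for a review of the problem.

In this paper we show that it does. We assume the Ward identities, single-valuedness on the worldsheet, two degenerate fields, and meromorphy of the structure constants. The precise conditions are listed in section \ref{assumptions}. For irrational $k>2$ we prove that they determine the three point functions of all continuous representations, up to the normalization of fields and constant factors. If the fields are normalized to have the minisuperspace two point function, the result for unflowed fields is
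\begin{equation}
 \langle V_1V_2V_3\rangle
 =\kappa\,\cR_k(j_1,j_2,j_3)\times(\text{overlap on Lorentzian }AdS_3)~,
\label{intro}
\end{equation}
with $\kappa$ a constant and $\cR_k$ given in (\ref{Rk}). The amplitudes violating the spectral flow are determined at the same time. The formulae agree with the conjectured continuation of the Euclidean ones. What is new is their derivation in the Lorentzian model and the proof that there is no other solution. The target space energies stay in an arbitrarily small neighborhood of the real axis throughout.

Several ingredients come from earlier work. The use of degenerate fields is due to \cite{TeschnerL,TeschnerH}, and the relation of the spin $k/2$ field to spectral flow is explained in \cite{MO3}. The variable $y$ used below, and the appearance of Liouville structure constants, are familiar from \cite{RT,RibaultKZ}. Four contour integral solutions for a disc correlator with a spin $k/2$ field were found in \cite{Hosomichi}. Our argument for irreducibility is of the kind used for rigid local systems \cite{Katz}.

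The plan of the paper is the following. In section \ref{spectrum} we introduce the fields and state the bootstrap conditions. In section \ref{overlap} we put the Lorentzian overlap in a convenient form. In section \ref{four} we compute the four point functions with a degenerate field. In section \ref{three} we solve the resulting equations and prove uniqueness. We conclude in section \ref{conclusion}, and collect standard formulae in appendix \ref{formulae}.

\section{Spectrum and bootstrap conditions}
\label{spectrum}

In this section we describe the data to be determined and the conditions imposed on them. We use the parameters
\begin{equation}
 t=k-2=b^{-2}~,\qquad Q=b+b^{-1}~,\qquad \theta=2j-1~,\qquad P=\tfrac12 b\theta~.
\end{equation}
For a pair $(a,\bar a)$ with $a-\bar a\in\bz$ we write
\begin{equation}
 [y]^a=y^a\bar y^{\bar a}~,\qquad
 \gamma(a)=\frac{\Gamma(a)}{\Gamma(1-\bar a)}~,\qquad
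 \gamma(a)\gamma(1-a)=(-1)^{a-\bar a}~.
\label{gamma}
\end{equation}
A bar on an exponent or a label denotes the right-moving quantity, and not complex conjugation. The worldsheet is the Euclidean sphere.

\subsection{Primary fields}

The currents satisfy
\begin{equation}
\begin{split}
 &[J^3_r,J^3_{r'}]=-\tfrac k2 r\delta_{r+r',0}~,\qquad
 [J^3_r,J^\pm_{r'}]=\pm J^\pm_{r+r'}~,\\
 &[J^+_r,J^-_{r'}]=-2J^3_{r+r'}+kr\delta_{r+r',0}~.
\end{split}
\end{equation}
The continuous part of the spectrum \cite{MO1} is generated by fields $V^w_{j,m}$. Here $j=1/2+i\omega$, the integer $w$ is the spectral flow, and $m$ stands for a pair $m,\bar m\in\alpha+\bz$ with $\alpha\in\br/\bz$. We put $n=m-\bar m$ and $E=m+\bar m$. The reality of $E$ is what distinguishes the Lorentzian model from the Euclidean one.

We normalize the fields within a multiplet by
\begin{align}
 J^-(x)V^w_{j,m}(0)&=x^{w-1}\,V^w_{j,m-1}(0)+\cdots~,\nonumber\\
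 J^+(x)V^w_{j,m}(0)&=x^{-w-1}\,q_j(m)V^w_{j,m+1}(0)+\cdots~,\label{OPE}\\
 J^3(x)V^w_{j,m}(0)&=x^{-1}\,(m+\tfrac k2w)V^w_{j,m}(0)+\cdots~,\nonumber
\end{align}
where the dots are higher powers of $x$ and
\begin{equation}
 q_j(m)=m(m+1)-c_j~,\qquad c_j=j(j-1)~.
\end{equation}
The right-moving currents act on $\bar m$ in the same way. The conformal weight is $\Delta_j-wm-kw^2/4$ with $\Delta_j=-c_j/t$, and we omit the index $w=0$.

Since (\ref{OPE}) is invariant under $j\to1-j$, we identify $V^w_{j,m}=V^w_{1-j,m}$. A multiplet is labeled by $a=(P,\alpha)$. We are still free to rescale the fields by a function $f(a)$ even in $P$.

The conjugation $J^\pm\to J^\mp$, $J^3\to-J^3$ is an automorphism of the algebra. With respect to the conjugate currents, the relations (\ref{OPE}) are satisfied by
\begin{equation}
 \tilde V^w_{j,m}=\eta(j,-m)V^{-w}_{j,-m}~,\qquad
 \eta(j,m)=\gamma(m+j)\gamma(m+1-j)~.
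\label{conj}
\end{equation}
Indeed, $\eta$ is multiplied by $q_j(m)$ under $m\to m+1$, and by $q_j(\bar m)$ under $\bar m\to\bar m+1$. Note also that $\eta(j,m)\eta(j,-m)=1$. We do not assume that the correlators are invariant under conjugation.

\subsection{Forms of correlation functions}

Correlators contain a delta function imposing $\sum_i(m_i+kw_i/2)=0$ for the left and right movers, which we omit. The spectral flow acts only on the free boson associated with $J^3$. This gives the standard relation \cite{MO3,RibaultKZ}
\begin{equation}
 \Big\langle\prod_iV^{w_i}_{j_i,m_i}(z_i)\Big\rangle
 =\Omega_w\prod_{i\neq l}[z_i-z_l]^{-m_iw_l}\,|z_i-z_l|^{-kw_iw_l/2}~,
\label{flow}
\end{equation}
where the function $\Omega_w$ depends on the $w_i$ only through $w=\sum_iw_i$. A field at infinity is always defined in the local coordinate $1/z$.

The Ward identities give the two point function
\begin{equation}
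 \langle V_{j,m}(0)V_{j',-m}(\infty)\rangle=(-1)^nB(a)\,\delta(\omega-\omega')
 \qquad(\omega,\omega'>0)~.
\label{2pt}
\end{equation}
In a three point function with $w\geq0$, the decay of $J^-(x)$ at infinity gives $w+1$ linear relations among the three correlators with one $m_i$ lowered. Hence the three point function vanishes for $w\geq2$, and by conjugation also for $w\leq-2$.

For $w=0$ we define
\begin{equation}
 C^0=\langle V_{j_1,m_1}(0)V_{j_2,m_2}(1)V_{j_3,m_3}(\infty)\rangle~,
\end{equation}
which is symmetric in the three fields. The left-moving Ward identities have two independent solutions \cite{RibaultMini}, so $C^0$ contains four unknown functions of the $a_i$. For $\alpha_i\in\{0,1/2\}$ these are the coefficients $C_{\omega,\bar\omega}$ of \cite{Hikida}.

For $w=1$ the two relations fix the dependence on the $m_i$ completely:
\begin{equation}
 \Big\langle\prod_{i=1}^3V^{w_i}_{j_i,m_i}(z_i)\Big\rangle
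 =C^+\prod_{i\neq l}[z_i-z_l]^{m_i(1-w_l)}
 |z_i-z_l|^{\Delta_{il}+k/4-kw_iw_l/2}~.
\label{w1}
\end{equation}
Here $\Delta_{12}=\Delta_{j_3}-\Delta_{j_1}-\Delta_{j_2}$ and so on. The function $C^+(a_1,a_2,a_3)$ is symmetric, and it is defined for $\sum_i\alpha_i=-k/2$ mod $1$. With flows $(0,0,1)$ at the points $(0,1,\infty)$, the correlator equals $(-1)^{n_2}C^+$. For $w=-1$ we define $C^-$ by writing (\ref{w1}) for the fields $\tilde V$.

\subsection{Degenerate fields}

On an unflowed primary state, the Sugawara construction gives
\begin{equation}
 tL_{-1}\ket m=J^+_{-1}\ket{m-1}+q_j(m)J^-_{-1}\ket{m+1}-2mJ^3_{-1}\ket m~.
\label{Sug}
\end{equation}
We use two degenerate multiplets. The first is the doublet with $j=-1/2$ and $m_0,\bar m_0=\pm1/2$. We denote its component with $m_0=\bar m_0=-1/2$ by $\chi$.

The second is a multiplet $U_{m_0}$ with $j=k/2$ and $m_0,\bar m_0\in\alpha_0+\bz$. Put $h=m_0+k/2$. The state
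\begin{equation}
 J^+_{-1}\ket{m_0-1}-2(h-1)J^3_{-1}\ket{m_0}+h(h-1)J^-_{-1}\ket{m_0+1}
\label{null}
\end{equation}
is annihilated by $J^3_1$ and $J^\pm_1$. We set it to zero, together with its right-moving counterpart. Subtracting it from (\ref{Sug}), we obtain
\begin{equation}
 L_{-1}\ket{m_0}=J^3_{-1}\ket{m_0}-hJ^-_{-1}\ket{m_0+1}~.
\label{L-1}
\end{equation}

The fusion rules of these fields are the usual ones \cite{TeschnerH,MO3}. Showing only the leading term of each family, they read
\begin{align}
 \chi(z)V_{j,m}(0)&\simeq\sum_{j\to1-j}|z|^{2j/t}\,u(j,m)\,V_{j-\frac12,m-\frac12}~,
 \label{fus1}\\
 U_{m_0}(z)V_{j,m}(0)&\simeq\sum_{j\to1-j}|z|^{2j}\,v(j,m)\,V_{j-\frac t2,m+m_0}
 +[z]^{m+h}\,e(j,m)\,V^{-1}_{j,m+h}\nonumber\\
 &\qquad+[z]^{k-m-h}\,\tilde e(j,m)\,V^{1}_{j,m+h-k}~.
 \label{fus2}
\end{align}
Each sum consists of the term shown and the term with $j$ replaced by $1-j$. The coefficients $u,v,e,\tilde e$ are unknown, and the last three may depend on $m_0$ as well. If $V$ is replaced by $V^w$, then by (\ref{flow}) all flows on the right hand side are shifted by $w$ and a factor $[z]^{-wm_0}$ appears.

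\subsection{Assumptions}
\label{assumptions}

We take $k>2$ irrational and impose the following conditions.
\begin{enumerate}
\item[(I)] Correlators are single-valued and symmetric in the fields. They satisfy the Ward identities following from (\ref{OPE}), the Sugawara relation, and (\ref{flow}).
\item[(II)] Condition (I) also holds with an insertion of the doublet or of $U$. Such correlators can be evaluated by (\ref{fus1}) and (\ref{fus2}) near any of the other fields. One value of $\alpha_0$ suffices, which we take irrational with $k\pm2\alpha_0\notin\bz$.
\item[(III)] The functions $B,C^0,C^\pm,u,v,e,\tilde e$ are meromorphic in the spins $j\in\bc$, and in the $\alpha$'s in a strip around the real axis. None of $B,C^0,u,v,e,\tilde e$ vanishes identically.
\end{enumerate}
These conditions are unchanged if $V$ is replaced by $\tilde V$. By (III) it is enough to derive identities for generic $j_i$ and $\alpha_i$, meaning outside a countable union of hyperplanes. One further condition, which concerns the discrete series and fixes a single constant, is introduced in section \ref{discrete}.

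\section{Overlaps of wave functions}
\label{overlap}

Before turning to finite $k$, we rewrite the minisuperspace three point function as an integral over an auxiliary variable $y$. The same integral will come out of the bootstrap.

\subsection{Normalizable wave functions}

We use the global coordinates with $ds^2=-\cosh^2\rho\,d\tau^2+d\rho^2+\sinh^2\rho\,d\varphi^2$. The solutions of the Klein-Gordon equation regular at $\rho=0$ are $e^{-iE\tau+in\varphi}\Phi_{j,m}(\rho)$, where
\begin{align}
 \Phi_{j,m}&=4\cosh^{-E}\!\rho\int_0^\infty dr\,r^{-E}J_n(2r\sinh\rho)K_\theta(2r)
 \label{wave}\\
 &=\frac{\Gamma(j-\bar m)\Gamma(1-j-\bar m)}{n!}\,
 \frac{\sinh^n\rho}{\cosh^E\rho}\,
 {}_2F_1(j-\bar m,1-j-\bar m;n+1;-\sinh^2\rho)~.\nonumber
\end{align}
The second line holds for $n\geq0$ and defines the function where the integral diverges. Exchanging $m$ and $\bar m$ gives a factor $(-1)^n$.

By the recursion relations of $J_n$, the Killing vectors
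\begin{equation}
 \pm\tfrac12e^{i(\tau\mp\varphi)}
 (\partial_\rho+i\tanh\rho\,\partial_\tau\mp i\coth\rho\,\partial_\varphi)
\end{equation}
lower $m$ and $\bar m$, respectively, with unit coefficient. The normalization therefore matches (\ref{OPE}). At large $\rho$ we have
\begin{equation}
 \Phi_{j,m}\simeq(-1)^n\sum_{j\to1-j}\Gamma(1-2j)\gamma(j-m)\sinh^{-2j}\rho~,
\end{equation}
so the overlap of two wave functions has the form (\ref{2pt}) with
\begin{equation}
 B_{\rm mini}=2\pi^2\,\Gamma(\theta)\Gamma(-\theta)~.
\label{Bmini}
\end{equation}
The overlap of three wave functions, with the delta function of the energy omitted, is
\begin{equation}
 \cW(m_1,m_2,m_3)=2\pi\int_0^\infty d\rho\,\sinh\rho\cosh\rho\prod_{i=1}^3\Phi_{j_i,m_i}~,
 \qquad\sum_im_i=\sum_i\bar m_i=0~.
\label{W}
\end{equation}
It is symmetric in the three fields. Euler's transformation of ${}_2F_1$ gives $\Phi_{j,m}=(-1)^n\eta(j,-m)\Phi_{j,-m}$, and hence
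\begin{equation}
 \cW(m_1,m_2,m_3)=\cW(-m_1,-m_2,-m_3)\prod_i\eta(j_i,-m_i)~.
\label{Wconj}
\end{equation}

\subsection{An integral representation}

Consider the hypergeometric equation
\begin{equation}
 \cL g=0~,\qquad
 \cL=y(1-y)\partial_y^2-\frac{c_1}{y}-\frac{c_2}{1-y}+c_3~,\qquad
 c_i=\frac{\theta_i^2-1}{4}~.
\label{hyp}
\end{equation}
For generic $\theta_i$ its monodromy is irreducible. There is then only one single-valued solution of this equation and of its counterpart in $\bar y$, up to a factor. For small ${\rm Re}\,\theta_i$ it is
\begin{equation}
 G_\theta(y)=16|y||1-y|\int_0^\infty dr\,
 K_{\theta_1}(2r|y|)K_{\theta_2}(2r|1-y|)K_{\theta_3}(2r)~.
\label{G}
\end{equation}

To check this, write $G_\theta=16\int dr\,r^{-3}\phi_1\phi_2\phi_3$. Here $\phi_i=\sqrt{X_i}K_{\theta_i}(2\sqrt{X_i})$ and $(X_1,X_2,X_3)=r^2(|y|^2,|1-y|^2,1)$. With $\vartheta_i=X_i\partial_{X_i}$, the Bessel equation is $\vartheta_i(\vartheta_i-1)\phi_i=(c_i+X_i)\phi_i$. On the product we have
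\begin{equation}
 y(1-y)\partial_y^2=\frac{\vartheta_1(\vartheta_1-1)}{y}
 +\frac{\vartheta_2(\vartheta_2-1)}{1-y}
 -(\vartheta_1+\vartheta_2)(\vartheta_1+\vartheta_2-1)~.
\end{equation}
Partial integration in $r$ sets $\sum_i\vartheta_i=1$, which turns the last term into $-\vartheta_3(\vartheta_3-1)$. Since $X_1/y+X_2/(1-y)-X_3=0$, equation (\ref{hyp}) follows.

From (\ref{KK}), the leading terms of $G_\theta$ at $y=0,1,\infty$ are
\begin{equation}
 A_1|y|^{1+\theta_1}~,\qquad A_2|1-y|^{1+\theta_2}~,\qquad A_3|y|^{1-\theta_3}~,
\label{Gasym}
\end{equation}
each accompanied by the term with $\theta_i\to-\theta_i$. The coefficients are
\begin{equation}
 A_1(\theta)=\gamma(-\theta_1)\prod_{\pm,\pm}
 \Gamma\Big(\frac{1+\theta_1\pm\theta_2\pm\theta_3}{2}\Big)
\label{A}
\end{equation}
and its permutations. These expansions continue $G_\theta$ meromorphically in the $\theta_i$.

We now claim that
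\begin{equation}
 \cW=(-1)^{n_3}\int d^2y\,G_\theta(y)\,[y]^{-m_1-1}[1-y]^{-m_2-1}~.
\label{Wy}
\end{equation}
Take $\theta_i$ imaginary and $E_i$ real and small. The functions $\Psi_i(\mu)=[\mu]^{-m_i-1}|\mu|K_{\theta_i}(2|\mu|)$ then lie in $L^1\cap L^{3/2}(\bc)$. By (\ref{wave}), their Fourier transforms at $\zeta=e^{i\varphi}\sinh\rho$ are
\begin{equation}
 \int d^2\mu\,e^{\mu\zeta-\bar\mu\bar\zeta}\,\Psi_i(\mu)
 =\frac\pi2\,e^{in_i\varphi}\cosh^{E_i}\!\rho\;\Phi_{j_i,m_i}(\rho)~.
\end{equation}
The integral over $\zeta$ of the product of the three transforms is thus $\pi^3\cW/8$. By the convolution theorem it also equals $\pi^2\int d^2\mu_1d^2\mu_2\,\Psi_1\Psi_2\Psi_3$ with $\mu_3=-\mu_1-\mu_2$. Substituting $\mu_1=-y\mu_3$ and $\mu_2=-(1-y)\mu_3$, we obtain (\ref{Wy}).

The identity extends by analyticity. Here and below, divergent integrals of power type are defined by continuation in the exponents. Partial integrations then produce no boundary terms.

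\section{Four point functions with a degenerate field}
\label{four}

We put a degenerate field at $z$, two unflowed fields at $0$ and $1$, and a field with $w=1$ at infinity. The total spectral flow is chosen to be one for the following reason. In this sector both $C^+$ and $C^0$ appear in the factorization of a single correlator, so single-valuedness can relate them.

\subsection{Ward identities}

We first consider the left-moving dependence and call the correlator $F(m_0,m_1,m_2;z)$. Charge conservation gives $m_3=-m_0-m_1-m_2-k/2$. Let $\mu_i$ $(i=0,1,2)$ be the operation which lowers $m_i$ by one, with $m_3$ readjusted.

An insertion of $J^-(x)$ gives $\big(\frac{\mu_0}{x-z}+\frac{\mu_1}{x}+\frac{\mu_2}{x-1}\big)F$. By (\ref{OPE}) it must behave as $-F/x^2$ at infinity, so
\begin{equation}
 (\mu_0+\mu_1+\mu_2)F=0~,\qquad(z\mu_0+\mu_2+1)F=0~.
\label{ward}
\end{equation}
The current $J^+(x)$ has simple poles and tends to a known constant at infinity, so it gives no constraint. Taking the regular parts of the currents at $x=z$, we find the correlators of the descendants of the degenerate field:
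\begin{align}
 J^3_{-1}\ket{m_0}&\to\Big(\frac{m_1}{z}+\frac{m_2}{z-1}\Big)F~,\nonumber\\
 J^-_{-1}\ket{m_0+1}&\to\Big(\frac{\mu_1}{z}+\frac{\mu_2}{z-1}\Big)\mu_0^{-1}F~,
 \label{desc}\\
 J^+_{-1}\ket{m_0-1}&\to
 \Big(\frac{q_1\mu_1^{-1}}{z}+\frac{q_2\mu_2^{-1}}{z-1}-q_3\Big)\mu_0F~.\nonumber
\end{align}
Here $q_i=q_{j_i}(m_i)$ is evaluated at the unshifted labels. We also abbreviate $M=m_1+m_2$.

\subsection{$j=-1/2$ case}

For the doublet we have $\mu_0F=0$ at $m_0=-1/2$. The solution of (\ref{ward}) is then
\begin{equation}
 F|_{m_0=-\frac12}=e^{i\pi m_2}f~,\qquad
 F|_{m_0=\frac12}=e^{i\pi m_2}\big(f_1+(m_1(1-z)-m_2z)f\big)~,
\label{doublet}
\end{equation}
where $f(z)$ and $f_1(z)$ are invariant under integer shifts of $m_1$ and $m_2$. We insert this into (\ref{Sug}) and (\ref{desc}). The equation for $m_0=-1/2$ uses $q_{-1/2}(-1/2)=-1$. The equation for $m_0=1/2$ uses $q_{-1/2}(1/2)=0$ and $q_3=(M+k/2)^2-1/4-c_3$. The dependence on $m_1,m_2$ cancels, and we get
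\begin{equation}
 f_1=(1-2z)f-tz(1-z)f'~,\qquad
 tf_1'=\Big(c_3-\frac{k^2-1}{4}-\frac{c_1}{z}-\frac{c_2}{1-z}\Big)f~.
\end{equation}
Eliminating $f_1$ gives a second order Fuchsian equation. Its exponents are $(1\pm\theta_1)/2t$ at $z=0$ and $(1\pm\theta_2)/2t$ at $z=1$, and $f\sim z^{(2-t\pm\theta_3)/2t}$ at infinity.

Therefore $f$ is $(z(1-z))^{(1-t)/2t}$ times a solution of (\ref{hyp}) with $\theta_i$ replaced by $\theta_i/t$. Single-valuedness gives the full correlator
\begin{equation}
 \langle\chi(z)V_1(0)V_2(1)V^1_3(\infty)\rangle
 =(-1)^{n_2}N_b\,|z(1-z)|^{1/t-1}\,G_{\theta/t}(z)~,
\label{4pt1}
\end{equation}
where $N_b$ depends only on the multiplets.

\subsection{$j=k/2$ case}

\subsubsection{Reduction to a system of rank four}

We write
\begin{equation}
 F=e^{i\pi m_2}z^{m_1+h}(1-z)^{m_2+h}\,I(m_1,m_2,h;z)~.
\end{equation}
Showing only the shifted arguments, (\ref{ward}) becomes
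\begin{equation}
 I(m_1-1)+I(h-1)=zI~,\qquad I(m_2-1)=I(h-1)+(1-z)I~.
\end{equation}
These are the linear relations obeyed by $y$, $1-y$ and $z-y$. Hence they say exactly that
\begin{equation}
 I=\ell_z(\psi)~,\qquad\psi=y^{-m_1}(1-y)^{-m_2}(z-y)^{-h}~,
\end{equation}
for a linear functional $\ell_z$ on the space ${\cal P}=\psi\cdot\bc[y,y^{-1},(1-y)^{-1},(z-y)^{-1}]$. The shifts of $F$ act on $\psi$ as multiplication by
\begin{equation}
 \mu_1=\frac yz~,\qquad\mu_2=-\frac{1-y}{1-z}~,\qquad\mu_0=\frac{z-y}{z(1-z)}~.
\end{equation}
In particular,
\begin{equation}
 \Big(\frac{\mu_1}{z}+\frac{\mu_2}{z-1}\Big)\mu_0^{-1}
 =\frac1{z-y}-\frac1z-\frac1{z-1}~.
\end{equation}
With this identity, (\ref{L-1}) reduces to
\begin{equation}
 \partial_zI(h)=-hI(h+1)~.
\label{dz}
\end{equation}

The null vector (\ref{null}), multiplied by $z(1-z)$, gives $\ell_z(S\psi)=0$ with
\begin{align}
 S&=(z-y)\Big(\frac{q_1}{y}+\frac{q_2}{1-y}-q_3\Big)
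 -2(h-1)\big(m_1(1-z)-m_2z\big)\nonumber\\
 &\qquad+h(h-1)\Big(\frac{z(1-z)}{z-y}-1+2z\Big)~.
\end{align}
Put $z=y+\sigma$ and use $q_3=(h+M)(h+M-1)-c_3$. Then
\begin{align}
 S&=h(h-1)\frac{y(1-y)}{\sigma}-2(h-1)\big(m_1(1-y)-m_2y\big)\nonumber\\
 &\qquad+\sigma\Big(\frac{q_1}{y}+\frac{q_2}{1-y}+c_3-M(M+1)\Big)~.
\end{align}
Direct differentiation shows that this equals $\psi^{-1}\cL((z-y)\psi)$, with $\cL$ the operator in (\ref{hyp}). The null vector condition is therefore
\begin{equation}
 \ell_z(\cL{\cal P})=0~.
\label{nullL}
\end{equation}
Note that the level $k$ has dropped out of (\ref{dz}) and (\ref{nullL}).

Let us count the solutions. Acting on $\psi$ times a rational function, $\cL$ raises the order of the pole by one at $y=0$ and at $y=1$. It raises the order by two at $y=z$ and preserves the degree at infinity. The leading coefficients are $q_1$, $q_2$, $h(h-1)z(1-z)$ and $-q_3$, with arguments shifted by integers. They do not vanish for generic parameters and $z\neq0,1$.

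Subtracting multiples of $\cL(\psi y^{-r})$, $\cL(\psi(1-y)^{-r})$, $\cL(\psi(z-y)^{-r})$ and $\cL(\psi y^{r-1})$ with $r\geq1$, we can thus reduce any element of ${\cal P}$ to a combination of
\begin{equation}
 \frac{\psi}{y}~,\qquad\frac{\psi}{1-y}~,\qquad\frac{\psi}{z-y}~,\qquad
 \frac{\psi}{(z-y)^2}~.
\end{equation}
All the functions $I$ are determined by the values of $\ell_z$ on these four elements. By (\ref{dz}), the four values obey a first order linear system regular for $z\neq0,1$. Hence the space of solutions has dimension at most four.

\subsubsection{Monodromy}

Let $g$ solve (\ref{hyp}), and let $C$ be an arc joining two of the points $0,1,z,\infty$. Then
\begin{equation}
 \ell_z(\psi)=\int_C\frac{dy}{y(1-y)}\,g(y)\,\psi(y)
\label{contour}
\end{equation}
satisfies (\ref{dz}), and it satisfies (\ref{nullL}) by partial integration.

Consider $z$ near $0$. The arc $(1,\infty)$ gives two solutions with $I$ holomorphic at $z=0$. They are independent. Indeed, if the integral vanished for all integer shifts of $m_1$ and $m_2$, then all moments in $1/y$ of an integrable function would vanish, forcing $g=0$. The arc $(0,z)$ with $g\sim y^{j_1}$ or $g\sim y^{1-j_1}$ gives two more solutions, with $I\sim z^{j_1-m_1-h}$ or $I\sim z^{1-j_1-m_1-h}$. Their leading coefficients are non-zero beta functions. The dimension is therefore exactly four.

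We repeat this with the arcs $(-\infty,0)$ and $(z,1)$ near $z=1$, and with the arcs $(0,1)$ and $(z,\infty)$ near infinity. The local monodromies of $F$ are diagonalizable, with the exponents
\begin{equation}
\begin{array}{l|llll}
 z=0&m_1+h&m_1+h&j_1&1-j_1\\
 z=1&m_2+h&m_2+h&j_2&1-j_2\\
 1/z=0&m_3&m_3&j_3-h&1-j_3-h
\end{array}
\label{exponents}
\end{equation}
These agree with (\ref{fus2}). The term with $\tilde e$ is absent because it multiplies a three point function with $w=2$.

The monodromy representation is irreducible for generic parameters. To see this, suppose there is an invariant subspace of dimension $0<d<4$. Let the double eigenvalue at the $i$-th singular point occur $\nu_i$ times on this subspace. The product of the three monodromies is the identity, so taking determinants we find
\begin{equation}
 \nu_1(m_1+h)+\nu_2(m_2+h)+\nu_3m_3-(d-\nu_3)h+\sum_i\epsilon_ij_i\in\bz~.
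\end{equation}
Here $\epsilon_i=\pm1$ if $d-\nu_i=1$, and $\epsilon_i=0$ if $d-\nu_i$ is $0$ or $2$.

Generic spins require all $\epsilon_i=0$. Since $m_3=-m_1-m_2-h$, generic $m_1$ and $m_2$ require $\nu_1=\nu_2=\nu_3=\nu$. What remains is $(2\nu-d)h\in\bz$. The possible pairs are $(\nu,d)=(1,1),(2,2),(0,2),(1,3)$, for which $2\nu-d$ is $\pm1$ or $\pm2$. This contradicts $k+2\alpha_0\notin\bz$, and irreducibility follows.

\subsubsection{Single-valued solution}

The full correlator is a bilinear combination of the four left-moving and the four right-moving solutions. Its $4\times4$ matrix of coefficients is common to all states of the given multiplets. Single-valuedness means that this matrix intertwines one monodromy representation with the dual of the other. By Schur's lemma it is unique up to a factor.

It is therefore enough to exhibit one single-valued solution, and (\ref{contour}) shows how to do so:
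\begin{align}
 \cF&\equiv\langle U_{m_0}(z)V_1(0)V_2(1)V_3^1(\infty)\rangle\nonumber\\
 &=(-1)^{n_2}N_{1/b}\,[z]^{m_1+h}[1-z]^{m_2+h}\nonumber\\
 &\qquad\times\int d^2y\,G_\theta(y)\,[y]^{-m_1-1}[1-y]^{-m_2-1}[z-y]^{-h}~.
\label{4pt2}
\end{align}
The factor $N_{1/b}$ depends only on the multiplets. The integral is single-valued because $G_\theta$ is single-valued and $m_i-\bar m_i\in\bz$. It obeys the left- and right-moving equations by the same partial integration as before.

By (\ref{exponents}) and single-valuedness, $\cF$ is a sum of three families of terms near each singular point. We compute the leading coefficient of each family in a range of parameters where it dominates, and then continue analytically.

Near $z=0$, setting $z=0$ under the integral gives the overlap (\ref{Wy}) with $m_1$ replaced by $m_1+h$. The other two families come from $y=zy'$ with $y'$ fixed. They are evaluated by (\ref{Gasym}) and (\ref{beta}), which produce the factor
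\begin{equation}
 Y(j,m)=\frac{\pi\,\gamma(1-h)\,\gamma(j-m)}{\gamma(j+1-m-h)}~.
\end{equation}
Near $z=1$ we scale $1-y=(1-z)y'$. Near infinity we scale $y=zy'$ and use (\ref{gamma}) to rearrange the gamma functions. The results for $\cF/N_{1/b}$ are
\begin{align}
 z\to0:\quad&(-1)^{n_2}\sum_{j_1\to1-j_1}|z|^{2j_1}A_1Y(j_1,m_1)\nonumber\\
 &\qquad+(-1)^{n_1}[z]^{m_1+h}\,\cW(m_1+h,m_2,m_3)~,\label{lim0}\\
 z\to1:\quad&(-1)^{n_2+n_0}\sum_{j_2\to1-j_2}|1-z|^{2j_2}A_2Y(j_2,m_2)\nonumber\\
 &\qquad+(-1)^{n_2+n_3}[1-z]^{m_2+h}\,\cW(m_1,m_2+h,m_3)~,\label{lim1}\\
 z\to\infty:\quad&(-1)^{n_2}\sum_{j_3\to1-j_3}[z]^{h-j_3}A_3Y(j_3,m_3)\nonumber\\
 &\qquad+(-1)^{n_3}[z]^{-m_3}\,\cW(m_1,m_2,m_3+h)~.\label{liminf}
\end{align}
The double exponents in (\ref{exponents}) correspond to the two couplings of three continuous representations. Single-valuedness has fixed the $2\times2$ matrix pairing them to be that of the overlap $\cW$.

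\section{Two and three point functions}
\label{three}

We now compare the four point functions with the operator product expansions. We first write down the resulting equations and one solution, and then show that the solution is unique.

\subsection{Crossing equations}

The two degenerate fields can be treated together. We label them by $s=b$ and $s=1/b$, and define
\begin{equation}
 D_b=u~,\quad D_{1/b}=\frac vY~,\qquad
 \delta_b=-\tfrac12~,\quad\delta_{1/b}=\alpha_0~,\qquad
 a^{(s)}=(P-\tfrac s2,\alpha+\delta_s)~.
\end{equation}
Note that $2sP$ is $\theta/t$ for $s=b$, and $\theta$ for $s=1/b$.

We compare (\ref{4pt1}) and (\ref{lim0})--(\ref{liminf}) with (\ref{fus1}) and (\ref{fus2}), using (\ref{w1}). The channels which preserve the flow give
\begin{equation}
 D_s(a_i)\,C^+(\ldots,a_i^{(s)},\ldots)=N_s\,A_i(2sP)\qquad(i=1,2,3)~.
\label{eqplus}
\end{equation}
This holds for both signs of $P_i$ with the same $N_s$. It also shows that $D_s$ depends only on the multiplet.

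In the remaining channel the flows at $(0,1,\infty)$ are $(-1,0,1)$, $(0,-1,1)$ or $(0,0,0)$. By (\ref{flow}) the three point functions are $C^0$, $(-1)^{n_1}C^0$ and $C^0$, respectively. We obtain
\begin{equation}
 (-1)^{n_i}e(j_i,m_i)\,C^0(\ldots,m_i+h,\ldots)
 =N_{1/b}\,\cW(\ldots,m_i+h,\ldots)~.
\label{eqzero}
\end{equation}

Finally, a three point function with one degenerate field can be evaluated by fusing that field with either of the other two. Equating the results gives
\begin{equation}
 D_s(P,\alpha)\,B(P-\tfrac s2,\alpha+\delta_s)
 =D_s(\tfrac s2-P,-\alpha-\delta_s)\,B(P,\alpha)~.
\label{eqB}
\end{equation}
For $s=1/b$ we used $Y(1-j+t/2,-m-m_0)=(-1)^{n_0}Y(j,m)$, which follows from (\ref{gamma}).

\subsection{A solution}

In terms of the double gamma function $\Gamma_b$, we define
\begin{align}
 C_L&=\prod_{\pm,\pm,\pm}\Gamma_b\big(\tfrac Q2\pm P_1\pm P_2\pm P_3\big)~,\qquad
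 B_L=\prod_\pm\Gamma_b(\pm2P)\Gamma_b(Q\pm2P)~,\nonumber\\
 H_s&=\frac1{(2\pi)^2}\prod_{\pm,\pm,\pm}
 \Gamma_b\big(\tfrac{Q+s}2\pm P_1\pm P_2\pm P_3\big)~,\qquad
 D_s^{(0)}=s^{4sP}\gamma(-2sP)~.
\end{align}
The first two are the structure constants of Liouville theory \cite{DO,ZZ} in a normalization even in $P$.

In $C_L(P_1-s/2,P_2,P_3)$, the four factors containing $-P_1$ are already factors of $H_s$. Applying (\ref{shift}) to the other four gives
\begin{equation}
 C_L(P_1-\tfrac s2,P_2,P_3)=s^{-4sP_1}H_s\prod_{\pm,\pm}
 \Gamma\big(\tfrac12+sP_1\pm sP_2\pm sP_3\big)~.
\label{CLshift}
\end{equation}
In the same way we find
\begin{equation}
 \frac{B_L(P-s/2)}{B_L(P)}=s^{2s^2-8sP}\,\frac{\gamma(2sP-s^2)}{\gamma(-2sP)}
 =\frac{D^{(0)}_s(s/2-P)}{D_s^{(0)}(P)}~.
\end{equation}
Therefore (\ref{eqplus})--(\ref{eqB}) are solved by
\begin{equation}
 \boxed{\;B=\beta B_L~,\qquad C^0=\kappa_0H_{1/b}\,\cW~,\qquad C^\pm=\kappa_\pm C_L\;}
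\label{result}
\end{equation}
with non-zero constants $\beta,\kappa_0,\kappa_\pm$. The other quantities are $D_s=D_s^{(0)}$, $N_s=\kappa_+H_s$ and $e=(-1)^n\kappa_+/\kappa_0$.

The equations for total flow $-1$ are the same equations written for $\tilde V$. They are solved too, since $B$ and $C^0$ are invariant under conjugation by (\ref{conj}) and (\ref{Wconj}). The two sectors share the coefficients $u$ and $v$, and this is consistent. Indeed, (\ref{conj}) and (\ref{gamma}) map $Y$ to itself. By (\ref{doublet}), the highest component of the doublet has the coefficient $(m+1-j)(\bar m+1-j)u$, and (\ref{conj}) maps this to $-u$. The sign is absorbed in the normalization of the conjugate doublet.

\subsection{Uniqueness}

We show that any solution of (I)--(III) takes the form (\ref{result}) after a rescaling of the fields by a function $f(a)$.

Since $e$ and $C^0$ are non-zero, (\ref{eqzero}) implies $N_{1/b}\neq0$. Then (\ref{eqplus}) implies $C^+\neq0$, so the spectral flow must be violated. Put $Z=C^+/C_L$ and $\hat D_s=D_s/D_s^{(0)}$. Equation (\ref{eqplus}) becomes
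\begin{equation}
 \hat D_s(a_i)\,Z(\ldots,a_i^{(s)},\ldots)=N_s/H_s~,
\label{eqZ}
\end{equation}
where the right hand side depends neither on $i$ nor on the sign of $P_i$.

\subsubsection{Dependence on the spins}

Compare (\ref{eqZ}) for $i=1$ and the two signs of $P_1$. Since $Z$ is even in $P_1$, the shift $P_1\to P_1+s$ multiplies $Z$ by a function of $a_1$ alone. The ratio $Z(a_1,a_2,a_3)/Z(a_1,a_2',a_3')$ is thus meromorphic in $P_1$ with the real periods $b$ and $1/b$. As $b^2$ is irrational, it is independent of $P_1$.

Consequently, for a fixed generic $P_*$, the ratio
\begin{equation}
 f(P,\alpha)=\frac{Z((P,\alpha),a_2,a_3)}{Z((P_*,\alpha),a_2,a_3)}
\end{equation}
is a function of $(P,\alpha)$ only. It is meromorphic, even in $P$ and periodic in $\alpha$. By the symmetry of $Z$, the quotient $Z/\prod_if(a_i)$ is independent of all the spins. We absorb $f$ into the fields, so that $Z=Z(\alpha_1,\alpha_2,\alpha_3)$.

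\subsubsection{Dependence on $\alpha_i$}

Use $\alpha_1,\alpha_2$ as coordinates on the plane $\sum_i\alpha_i=-k/2$, and put $L=\log Z$. Comparing (\ref{eqZ}) for $i=1$ and $i=2$ with $s=1/b$, we see that
\begin{equation}
 L(\alpha_1+\alpha_0,\alpha_2)-L(\alpha_1,\alpha_2+\alpha_0)
\end{equation}
is a function of $\alpha_1$ plus a function of $\alpha_2$. Hence $\partial_1\partial_2L$ is invariant under the translation by $(\alpha_0,-\alpha_0)$. It is also invariant under the translation by $(1,-1)$. Since $\alpha_0$ is irrational, it depends only on $\alpha_3$, and we write it as $\lambda''(\alpha_3)$.

The function $L-\sum_i\lambda(\alpha_i)$ is annihilated by $\partial_1\partial_2$. By symmetry it is also annihilated by $\partial_1(\partial_1-\partial_2)$ and $\partial_2(\partial_2-\partial_1)$. So it is affine, and a symmetric affine function on the plane is constant. We obtain
\begin{equation}
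 Z=\kappa_+\prod_ie^{\lambda(\alpha_i)}~.
\end{equation}
Taking $\alpha_2$ generic in this formula shows that $e^\lambda$ is meromorphic near every pole of $\lambda''$, and hence in the whole strip.

The periodicity of $Z$ implies that $e^{\lambda(\alpha+1)-\lambda(\alpha)}$ is constant. We set this constant to one by adding a linear function to $\lambda$, which changes only $\kappa_+$. Then $e^\lambda$ can be absorbed into the fields, and we have $C^+=\kappa_+C_L$.

Now (\ref{eqZ}) gives $\hat D_s(a_1)=\hat D_s(a_2)$ for arbitrary $a_1,a_2$. Thus $\hat D_s$ and $N_s/H_s$ are constants.

\subsubsection{The remaining structure constants}

Equation (\ref{eqzero}) with $i=1$ now says that $C^0/(H_{1/b}\cW)$ depends only on the labels of the first field. This ratio is symmetric in the three fields, so it is a constant $\kappa_0$. All four unknown functions in $C^0$ are fixed at this step.

Equation (\ref{eqB}) says that $B/B_L$ is invariant under $a\to a^{(s)}$. Being even in $P$, it has the periods $b$ and $1/b$ in $P$, so it is independent of $P$. It then has the periods $1$ and $\alpha_0$ in $\alpha$, so it is a constant $\beta$.

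Finally, we apply the whole argument to the fields $\tilde V$. It gives a function $\tilde f(a)$ such that
\begin{equation}
 C^-\propto C_L\prod_i\tilde f(a_i)~,\qquad
 \langle\tilde V_1\tilde V_2\tilde V_3\rangle\propto H_{1/b}\cW\prod_i\tilde f(a_i)~.
\end{equation}
On the other hand, our result for $C^0$ and (\ref{Wconj}) give $\langle\tilde V_1\tilde V_2\tilde V_3\rangle=\kappa_0H_{1/b}\cW$. So $\prod_i\tilde f(a_i)$ is constant for $\sum_i\alpha_i=0$. This forces $\tilde f\propto e^{2\pi ir\alpha}$ with $r\in\bz$. The product is then constant for $\sum_i\alpha_i=-k/2$ as well, and $C^-=\kappa_-C_L$. This completes the proof of (\ref{result}).

\subsection{Discrete series and relative normalization}
\label{discrete}

Three changes of normalization preserve the form (\ref{result}). They are a common rescaling of all fields, the rescaling $V^w\to\nu^wV^w$, and a common rescaling of all correlators. Of the four constants, only $\kappa_+\kappa_-/\kappa_0^2$ is invariant under them.

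To fix it we include the discrete series. As usual, we define these fields by specializing the labels. The highest and lowest weight representations are given by $V^w_{j,m}$ and $\tilde V^w_{j,m}$, respectively, with $m,\bar m\in\{-j,-j-1,\ldots\}$. Their three point functions are the corresponding limits of (\ref{result}).

The spectrum of \cite{MO1} identifies the lowest weight representation of spin $j$ with the once-flowed highest weight representation of spin $j'=k/2-j$. We therefore add the condition
\begin{equation}
 \text{(IV)}\qquad\tilde V^{-w}_{j,-j}=\xi(j)\,V^{w+1}_{j',-j'}\qquad(m=\bar m)~.
\end{equation}
The factor $\xi$ does not depend on $w$, by (\ref{flow}).

Let us test (IV) with $w=0$ in a three point function with two generic unflowed fields. As $m_1=\bar m_1\to j_1$, the region near $y=0$ in (\ref{Wy}) gives a pole, while $\eta$ has a zero:
\begin{equation}
 \cW\simeq(-1)^{n_3}\frac{\pi A_1(\theta)}{j_1-m_1}~,\qquad
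 \eta(j_1,m_1)\simeq(j_1-m_1)\,\gamma(2j_1)~.
\end{equation}
Using $\gamma(2j_1)\gamma(-\theta_1)=1$ and (\ref{CLshift}) with $s=1/b$, we find
\begin{equation}
 \langle\tilde V_{j_1,-j_1}V_2V_3\rangle
 =(-1)^{n_3}\,\pi\kappa_0\,t^{2j_1-1}\,C_L\big(\tfrac1{2b}-P_1,P_2,P_3\big)~.
\end{equation}
The momentum $1/2b-P_1$ is that of the spin $j_1'$. Comparing with (\ref{w1}), we see that the entire dependence on the other two fields agrees with (IV), and that $\xi(j)=\pi t^{2j-1}\kappa_0/\kappa_+$.

The conjugate computation tests (IV) with $w=-1$ and gives $\xi(j)^{-1}=\pi t^{2j'-1}\kappa_0/\kappa_-$. Since $2j+2j'-2=t$, we conclude that
\begin{equation}
 \kappa_+\kappa_-=\pi^2\,t^{\,t}\,\kappa_0^2~.
\label{kappa}
\end{equation}
We may thus normalize $\beta=\kappa_0=1$ and $\kappa_\pm=\pi t^{t/2}$, and no parameter is left.

\subsection{Relation to the minisuperspace model}

Let us rescale the fields so that $B=B_{\rm mini}$, and put $\Lambda(x)=\Gamma_b(1/b+bx)$. By (\ref{shift}) we have
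\begin{equation}
 \frac{B_L}{B_{\rm mini}}\propto\prod_\pm\Lambda(\pm\theta)\Lambda(1\pm\theta)~,\qquad
 H_{1/b}\propto\prod_{\pm,\pm,\pm}
 \Lambda\Big(\frac{1\pm\theta_1\pm\theta_2\pm\theta_3}2\Big)~.
\end{equation}
Hence $C^0=\kappa\cR_k\cW$, as announced in (\ref{intro}), where $\log\cR_k={\cal T}[\log\Lambda]$. The linear functional ${\cal T}$ is
\begin{equation}
 {\cal T}[\phi]=\sum_{\pm,\pm,\pm}\phi\Big(\frac{1\pm\theta_1\pm\theta_2\pm\theta_3}2\Big)
 -\frac12\sum_{i,\pm}\big(\phi(\pm\theta_i)+\phi(1\pm\theta_i)\big)
 -(\text{the same at }\theta=0)~.
\end{equation}
It annihilates polynomials of degree at most three, and
\begin{equation}
 {\cal T}[(x-\tfrac12)^4]=\tfrac32\,\Pi~,\qquad
 \Pi=2\sum_{i<l}\theta_i^2\theta_l^2-\sum_i\theta_i^4-2\sum_i\theta_i^2~.
\end{equation}
By (\ref{third}), $\partial_x^3\log\Lambda(x)=\sum_{r\geq1}\partial_x^3\log\Gamma(x+rt)$. We thus obtain the convergent product
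\begin{equation}
 \cR_k=\prod_{r=1}^\infty\frac{R_r(\theta)}{R_r(0)}~,\qquad
 R_r(\theta)=\frac{\prod_{\pm,\pm,\pm}
 \Gamma\big(rt+\frac{1\pm\theta_1\pm\theta_2\pm\theta_3}{2}\big)}
 {\prod_{i,\pm}\big[\Gamma(rt\pm\theta_i)\Gamma(rt+1\pm\theta_i)\big]^{1/2}}~.
\label{Rk}
\end{equation}
It is positive for the physical values $\theta_i=2i\omega_i$. Stirling's formula gives, at fixed spins,
\begin{equation}
 \log\cR_k=\frac{\zeta(3)}{8(k-2)^3}\,\Pi+O(k^{-5})~.
\end{equation}

The factor $\cR_k$ is independent of $m_i$, $\bar m_i$ and $\alpha_i$. The relation (\ref{intro}) therefore holds in any basis of the representations, including the $(x,\bar x)$ basis of \cite{Hikida}. Up to the common constant $\kappa$, each coefficient $C_{\omega,\bar\omega}$ computed there is multiplied by $\cR_k$ at finite level. In particular, the two off-diagonal coefficients vanish at finite level as well.

We can also compare with the Euclidean model. In terms of the function $\Upsilon_b$ we have
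\begin{equation}
 \Lambda(x)\Lambda(1-x)=\frac{\sqrt{2\pi}\,b^{1/2-x}}{\Gamma(x)\Upsilon_b(bx)}~.
\end{equation}
The factor $H_{1/b}$ is a product of four such terms, with $x=j_1+j_2+j_3-1$ and with $x=j_1+j_2-j_3$ and its permutations. Up to the normalization of fields, this is the ratio of the Euclidean structure constant of \cite{TeschnerH} to its minisuperspace limit. The overlap $\cW$ is the continuation of the Euclidean overlap \cite{RibaultMini}. Hence $C^0$ is the continuation of the Euclidean three point function. Likewise, $C^\pm$ agrees with the Liouville form of the flow violating amplitude \cite{MO3,RibaultKZ}.

\section{Conclusion}
\label{conclusion}

We have applied the bootstrap directly to the WZNW model on Lorentzian $AdS_3$. For irrational $k>2$, the conditions (I)--(III) determine the two and three point functions of the continuous representations to be (\ref{result}). The condition (IV) fixes the last constant as in (\ref{kappa}). The four ambiguities of the three point function, previously resolved by a direct Lorentzian computation only at $k=\infty$, are thereby resolved at finite level.

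The decisive step was the irreducibility of the rank four monodromy. It ties the flow conserving amplitude, which has four unknown coefficients, to the flow violating one, which has only one. Spectral flow is thus essential to the argument even for the correlators of unflowed fields.

Let us state the limits of the result. As in Liouville theory, the degenerate fields and the meromorphy are assumptions of the bootstrap, and we have not derived them from a path integral. We verified that the solution satisfies the crossing equations with one degenerate field and total flow $\pm1$, which are the ones used for uniqueness. We did not examine the other sectors, nor the crossing symmetry of four generic fields. The discrete series was included by specializing the labels, and not by a separate bootstrap. The formulae are continuous in $k$, so they extend to rational levels if the theory is assumed to be continuous in $k$.

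Our result supplies, in the Lorentzian model, the unflowed three point function from which the constructions of \cite{DE,BIK,IKT,MS} start. It would be interesting to carry out the same analysis in a basis diagonalizing a hyperbolic generator, which is the one suited to the BTZ black hole.

\appendix

\section{Useful Formulae}
\label{formulae}

\subsection{Integrals}

With $d^2y=d\,{\rm Re}\,y\;d\,{\rm Im}\,y$, the complex beta integral is
\begin{equation}
 \int d^2y\,[y]^{a-1}[1-y]^{a'-1}=\pi\,\frac{\gamma(a)\gamma(a')}{\gamma(a+a')}~.
\label{beta}
\end{equation}
The modified Bessel function behaves for small $x$ as $K_\theta(2x)\simeq\frac12\Gamma(-\theta)x^\theta+\frac12\Gamma(\theta)x^{-\theta}$. It satisfies
\begin{equation}
 \int_0^\infty dr\,r^{a-1}K_\theta(2r)K_{\theta'}(2r)
 =\frac1{8\Gamma(a)}\prod_{\pm,\pm}\Gamma\Big(\frac{a\pm\theta\pm\theta'}2\Big)
\label{KK}
\end{equation}
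for ${\rm Re}\,a>|{\rm Re}\,\theta|+|{\rm Re}\,\theta'|$. This formula and the integral in (\ref{wave}) are 6.576.4 and 6.576.3 of \cite{GR}. Euler's transformation is
\begin{equation}
 {}_2F_1(a,a';c;x)=(1-x)^{c-a-a'}\,{}_2F_1(c-a,c-a';c;x)~.
\end{equation}

\subsection{Double gamma function}

The function $\Gamma_b=\Gamma_{1/b}$ is meromorphic, with poles at $x=-rb-r'/b$ for integers $r,r'\geq0$. For $s=b^{\pm1}$ it obeys
\begin{equation}
 \Gamma_b(x+s)=\sqrt{2\pi}\,\frac{s^{sx-1/2}}{\Gamma(sx)}\,\Gamma_b(x)~.
\label{shift}
\end{equation}
We also use
\begin{equation}
 \partial_x^3\log\Gamma_b(x)=-2\sum_{r,r'\geq0}\frac1{(x+rb+r'/b)^3}~,\qquad
 \Upsilon_b(x)=\frac1{\Gamma_b(x)\Gamma_b(Q-x)}~.
\label{third}
\end{equation}

\end{document}
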